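\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calR}{\mathcal R}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

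\title[VC Dimension for Almost Every Smooth Activation]{Nearly Sharp VC Dimension Bounds for Neural Networks with Almost Every Smooth Activation Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vapnik--Chervonenkis (VC) dimension determines how many examples a neural network needs for distribution-free learning. It is well understood when the activation function is piecewise polynomial. For smooth sigmoids a large gap has stood since the 1990s: networks with $W$ parameters can reach order $W\log W$ at bounded depth and order $W^2$ at unbounded depth, whereas the Karpinski--Macintyre upper bound is of order $W^4$ in both cases. Some smooth sigmoids even give infinite VC dimension. In this paper, we show that the lower bounds describe almost every smooth activation. Start from the logistic function, tanh, softplus, SiLU, GELU, or any similar function, and add an arbitrarily small random analytic perturbation. Almost surely, the largest VC dimension is then $\Theta(W\log W)$ at every fixed depth, and it has order between $W^2$ and $W^2\log W$ at unbounded depth. Inputs and weights are arbitrary real numbers and may depend on the perturbation. In particular, we obtain what is, to our knowledge, the first infinitely differentiable sigmoid with nearly linear VC dimension at bounded depth. The case of the unperturbed logistic function remains open.
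\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Feedforward neural networks are standard models for classification and regression, and they are basic objects of approximation theory and circuit complexity. In each of these areas their capacity is measured by the Vapnik--Chervonenkis (VC) dimension. It characterizes the sample complexity of distribution-free classification \citep{blumer1989}. Its real-valued variant controls uniform convergence in regression \citep{anthony1999}. It also yields lower bounds on approximation error that hold however large the weights are \citep{yarotsky2017}.

The VC dimension depends heavily on the activation function. Many common choices are smooth. The classical one is the logistic sigmoid
\begin{equation}\label{eq:logistic}
 \sigma(y)=\frac1{1+e^{-y}},
\end{equation}
and others are tanh, softplus, SiLU, and GELU.

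The available theory is nevertheless much more precise for activations that are not smooth. For piecewise polynomial activations, networks with $W$ parameters have VC dimension $O(W\log W)$ at bounded depth and $O(W^2)$ at any depth, and both orders are attained \citep{goldberg1995,bartlett1998,bartlett2019}. For smooth sigmoids the same two lower bounds hold \citep{sakurai1993,maass1994,koiran1997}. The best upper bound for \eqref{eq:logistic}, however, is $O(W^2U^2)$, where $U$ is the number of units \citep{karpinski1997}. This can be of order $W^4$ already with one hidden layer. Smoothness alone gives no bound at all, since there are analytic sigmoids for which two hidden units have infinite VC dimension \citep{sontag1992,anthony1999}.

It is therefore unclear whether the gap reflects a real cost of smoothness. \emph{Does a smooth activation typically give a network more capacity than a piecewise polynomial one?} Approximating the activation does not answer this. The weights are unbounded, so a network can magnify an approximation error by any factor, and the known quadratic lower bounds rely on magnification of this kind. The approach of \citet{karpinski1997} avoids approximation, but it needs the activation to satisfy a differential equation, and a typical smooth function satisfies none of the required kind.

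In this paper, we show that the answer is no, up to a constant at bounded depth and up to one logarithm in general. Let $f=\sigma+\eps\xi$, where $\sigma$ is any of the smooth activations above, $\xi$ is a bounded analytic Gaussian random function, and $\eps>0$ is arbitrarily small. We prove that, almost surely, every network with activation $f$, $W$ parameters, $U$ units, and depth $L$ has VC dimension
\[
 O\bigl(W\min\{L^2\log W,\ U+L\log W\}\bigr).
\]
This closes the gap between $W\log W$ and $W^4$ at bounded depth, and it identifies the exponent at unbounded depth as $2$, for almost every such activation. The perturbation size enters only through $\log\log(1/\eps)$. The theorem does not cover $\eps=0$. Indeed, our hypotheses allow base functions $\sigma$ whose own VC dimension is infinite.

The main tool is an exact transfer principle, which may be useful beyond VC theory. With high probability, a network of size at most $T$ realizes exactly the same families of labelings of $T$ points with $f$ as it does with a piecewise rational truncation of $f$ of degree polynomial in $T$. Any disagreement would be witnessed by the values and slopes of the activation at polynomially many points. At those points the discarded tail can be traded for a tiny change in the leading random coefficients, and such a change is very unlikely to matter.

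Section~\ref{sec:background} gives definitions and reviews earlier bounds. Section~\ref{sec:theory} states the results and outlines the argument. Section~\ref{sec:discussion} describes what remains open. The appendices contain the complete proofs.

\section{Background and related work}\label{sec:background}

\subsection{Background}

\begin{definition}[Network]
An \emph{architecture} $\calN$ is a finite directed acyclic graph with at least one edge and exactly one sink. Its $d$ sources are the \emph{inputs}, and its other $U$ nodes are the \emph{units}. The sink is the \emph{output unit}, and the remaining units are \emph{hidden}. Each edge carries a weight and each unit a bias. Together these form the parameter $w\in\R^W$. The \emph{depth} $L$ is the length of the longest path.

Given an activation $h:\R\to\R$ and $x\in\R^d$, the inputs emit the coordinates of $x$. The \emph{preactivation} $y$ of a unit is its bias plus the weighted sum of the values emitted by its predecessors. A hidden unit emits $h(y)$. The output $F_h(w,x)$ is the preactivation of the output unit.
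\end{definition}

Thus $d+U\le W$ and $L\le U$, and a network with one hidden layer has depth two. An invertible affine change of the values of $h$ does not change the class of functions computed.

\begin{definition}[Realizable families and VC dimension]
A nonempty family $\calS\subseteq\{-1,1\}^m$ is \emph{realizable} by $(\calN,h)$ if there are points $x_1,\ldots,x_m\in\R^d$ and parameters $(w_s)_{s\in\calS}$ such that
\[
 s_iF_h(w_s,x_i)>0\qquad\text{for all }s\in\calS\text{ and }1\le i\le m.
\]
The VC dimension $\VC(\calN,h)$ is the supremum of the $m$ for which $\{-1,1\}^m$ is realizable.
\end{definition}

This is the usual VC dimension of the classifiers $\mathbf 1\{F_h(w,\cdot)>0\}$. On a finite set, a small decrease of the output bias makes all inequalities strict without changing a label.

\subsection{Related work on the VC dimension of smooth networks}\label{sec:related}

For piecewise polynomial activations, \citet{goldberg1995} proved the bound $O(W^2)$ by counting sign patterns of polynomials. \citet{bartlett1998} counted layer by layer and obtained $O(WL^2+WL\log W)$. \citet{bartlett2019} proved $O(WU)$, and nearly matching bounds of order $WL\log W$ in the piecewise linear case. We use these counting arguments in our last step.

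Lower bounds of order $W\log W$ at bounded depth are due to \citet{sakurai1993} and \citet{maass1994}. They concern threshold units and pass to every activation with two distinct finite limits. \citet{koiran1997} proved the lower bound of order $W^2$ for every such activation with a nonzero derivative at some point.

For the logistic function, \citet{macintyre1993} derived finiteness of the VC dimension from o-minimality, and \citet{kratsios2026} give a recent general version of that result. \citet{karpinski1997} obtained the explicit bound $O(W^2U^2)$. They apply the theorem of \citet{khovanskii1991} to systems containing $WU$ exponentials, and the square comes from the quadratic exponent in that theorem. Much better bounds hold for one hidden layer when the inputs are bounded integers \citep{bartlett1996}, and \citet{li2026} recently used bounds of that type in Boolean circuit complexity. For real inputs we know of no improvement. Algebraic sigmoids such as $y/\sqrt{1+y^2}$ can be treated by real algebraic geometry, but each unit then contributes its own square root, and the resulting bound is quadratic in $W$ even at bounded depth.

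In the other direction, \citet{sontag1992} found smooth sigmoids with infinite VC dimension. An explicit example is
\begin{equation}\label{eq:bad-sigmoid}
 y\longmapsto\frac1{1+e^{-y}}+cy^3e^{-y^2}\sin y
\end{equation}
with small $c>0$, for which two hidden units suffice \citep[Theorem~7.1]{anthony1999}.

Several ideas in our proof have precedents in other subjects. \citet{diatta2022} showed that the zero set of a random polynomial has, with high probability, the topology of a low-degree truncation, by comparing the tail with the distance to the discriminant. Polynomial interpolation is used to control typical smooth maps by \citet{kaloshin2007} and Gaussian fields by \citet{gass2024}. \citet{comte2018} and \citet{rainer2026} prove polynomial bounds for intersections of a random graph with algebraic plane curves. The additional difficulty here is that shattering involves exponentially many parameter vectors, all unbounded and all chosen after the random function is drawn.

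In summary, earlier work gives sharp bounds for piecewise polynomial activations, a quartic bound for special smooth ones, and counterexamples for others. We are not aware of any $C^\infty$ activation with two distinct finite limits that was known to have subquadratic VC dimension at bounded depth.

\section{Theory}\label{sec:theory}

We describe the random activation in Section~\ref{sec:setup} and state the upper bounds in Section~\ref{sec:results}. Section~\ref{sec:optimality} treats their optimality, Section~\ref{sec:corollaries} draws three consequences, and Section~\ref{sec:outline} explains the proof.

\subsection{Setup, assumptions, and notation}\label{sec:setup}

The activation is the sum of a deterministic base function and a random perturbation. The two assumptions share a constant $A\ge1$.

\begin{assumption}[Smooth base function with affine asymptotes]\label{ass:base}
The function $\sigma:\R\to\R$ is $C^\infty$, and there are affine functions $\ell_-,\ell_+$ such that
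\[
 \bigl|(\sigma-\ell_\pm)^{(i)}(y)\bigr|\le\{A(i+1)\}^{A(i+1)}e^{-|y|/A}
 \qquad\text{for all }i\ge0\text{ and }\pm y\ge0.
\]
\end{assumption}

By Cauchy's estimates, this holds if $\sigma$ is holomorphic in a horizontal strip around $\R$ and approaches $\ell_\pm$ exponentially fast at the two ends of the strip. It therefore covers the logistic function, tanh, the error function, softplus, SiLU, GELU, Mish, and the Gaussian. It also covers \eqref{eq:bad-sigmoid}.

\begin{assumption}[Smooth Gaussian perturbation]\label{ass:noise}
Let $Z_j,Z_j'$ be independent standard normal variables, and let
\[
 \Xi(t)=a_0Z_0+\sum_{j\ge1}a_j(Z_j\cos jt+Z_j'\sin jt),
 \qquad e^{-A(j+1)^A}\le a_j\le Ae^{-j^{1/A}}.
\]
\end{assumption}

For example, $a_j=3^{-j}$ gives real-analytic sample paths. Put $\varphi(y)=2\arctan y$. For $0<\eps\le1$, the activation we study is
\begin{equation}\label{eq:activation}
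 f=f_\eps=\sigma+\eps\,\Xi\circ\varphi.
\end{equation}
It is drawn once and used at every hidden unit of every network. ``Almost every'' always refers to the law of $\Xi$.

We compare $f$ with piecewise rational functions. Call $(-\infty,-1]$, $[-1,1]$, and $[1,\infty)$ the three \emph{pieces}. Let $\calR_N$ be the finite-dimensional space of $C^1$ functions that, on each piece, have the form
\[
 p(y)/(1+y^2)^N,\qquad p\text{ a polynomial of degree at most }3N.
\]
Since $e^{\mathrm i\varphi(y)}=(1+\mathrm iy)^2/(1+y^2)$, we have $H\circ\varphi\in\calR_N$ for every real trigonometric polynomial $H$ of degree at most $N$.

Logarithms are natural, and $\widehat g(j)$ is the $j$th Fourier coefficient of a $2\pi$-periodic function $g$. Unless stated otherwise, constants depend only on $\sigma$ and $A$, and $C$ may vary from line to line.

\subsection{VC dimension bounds}\label{sec:results}

The first part of the main theorem is the transfer principle, and the other two parts follow from it.

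\begin{theorem}[VC dimension for almost every activation]\label{thm:main}
Under Assumptions~\ref{ass:base} and~\ref{ass:noise}, there are constants $K$ and $C$ such that the following hold for every $\eps\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Exact transfer.} Let $T\ge\max\{2,\log(1/\eps)\}$ be an integer. With probability at least $1-e^{-T}$, there is $P\in\calR_N$ with $N\le T^K$ that has the following property. For every architecture $\calN$ with $W\le T$ and every $m\le T$, the pairs $(\calN,f)$ and $(\calN,P)$ realize the same families $\calS\subseteq\{-1,1\}^m$.
\item \textbf{High-probability bound.} Let $\delta\in(0,1)$. With probability at least $1-\delta$, all architectures simultaneously satisfy
\begin{equation}\label{eq:main-bound}
 \VC(\calN,f)\le CW\min\{L^2\Lambda,\ U+L\Lambda\},
 \qquad \Lambda=\log\Bigl(W+\log\frac1{\eps\delta}\Bigr).
\end{equation}
\item \textbf{Almost sure bound.} Almost surely, there is a finite $C_f$ such that all architectures satisfy
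\begin{equation}\label{eq:as-bound}
 \VC(\calN,f)\le C_fW\min\{L^2\log W,\ U+L\log W\}.
\end{equation}
\end{enumerate}
\end{theorem}

No margin, norm, or precision condition is imposed on the weights or the inputs. The dependence on the perturbation is very weak. For networks with $W$ parameters, taking $\eps=\delta=\exp(-W^{10})$ costs only a constant factor in \eqref{eq:main-bound}. When the average width $U/L$ is at least $\log W$, the bound \eqref{eq:as-bound} is $O(WU)$, the square root of the Karpinski--Macintyre bound.

\subsection{Optimality}\label{sec:optimality}

There are two ways in which one might try to strengthen Theorem~\ref{thm:main}. One is to lower the order of growth. The other is to replace measure by a topological notion of a typical function. The next result limits the first and rules out the second.

Let $V_h(W,L)$ be the largest value of $\VC(\calN,h)$ over architectures with at most $W$ parameters and depth at most $L$. Write $V_h(W)$ when the depth is unrestricted.

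\begin{theorem}[Optimality]\label{thm:optimal}
Suppose that Assumptions~\ref{ass:base} and~\ref{ass:noise} hold with $\ell_+\ne\ell_-$, and fix $\eps\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Bounded depth.} Almost surely, $V_f(W,L)=\Theta(W\log W)$ as $W\to\infty$, for every fixed $L\ge2$.
\item \textbf{Unbounded depth.} Almost surely, $V_f(W)=\Omega(W^2)$ and $V_f(W)=O(W^2\log W)$.
\item \textbf{Failure in Baire category.} Let $\sigma$ be the logistic function, and let $X$ be the Banach space of real $2\pi$-periodic functions $g$ with norm $\sum_j2^{|j|}|\widehat g(j)|<\infty$. For every function $\omega:\N\to\N$, the set of $g\in X$ such that
\[
 V_{\sigma+g\circ\varphi}(W)\ge\omega(W)\quad\text{for infinitely many }W
\]
is a dense $G_\delta$ subset of $X$.
\end{enumerate}
\end{theorem}

For $a_j=3^{-j}$, the random function $\Xi$ belongs to $X$ almost surely. The exceptional perturbations in Theorem~\ref{thm:main}(iii) thus form a set that is both null and residual.

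\subsection{Some corollaries}\label{sec:corollaries}

The first consequence is a deterministic existence statement. The other two concern regression and approximation.

\subsubsection{An analytic sigmoid of nearly linear capacity}
The perturbation can be chosen to preserve monotonicity and the limits at infinity.

\begin{corollary}[Analytic sigmoids]\label{cor:sigmoid}
There are strictly increasing real-analytic bijections $f:\R\to(0,1)$, arbitrarily close to \eqref{eq:logistic} in the uniform norm, that satisfy \eqref{eq:as-bound} for all architectures.
\end{corollary}

\subsubsection{Regression}
The pseudodimension of a network is the VC dimension of the classifiers $(x,t)\mapsto\mathbf 1\{F_f(w,x)>t\}$. It is the quantity that enters uniform convergence bounds for real-valued prediction.

\begin{corollary}[Pseudodimension]\label{cor:pdim}
Parts (ii) and (iii) of Theorem~\ref{thm:main} also hold for the pseudodimension, with larger constants.
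\end{corollary}

\subsubsection{Approximation with unbounded weights}
Certain analytic activations allow a network of fixed size to approximate every continuous function on a cube \citep{maiorov1999,yarotsky2021}. Almost every activation \eqref{eq:activation} instead obeys lower bounds with the same exponents as ReLU networks.

\begin{corollary}[Approximation rates]\label{cor:approx}
Under Assumptions~\ref{ass:base} and~\ref{ass:noise}, almost surely, for all integers $d,k\ge1$ there is $c=c(f,d,k)>0$ with the following property. If a single architecture with activation $f$ approximates every function in the unit ball of $C^k([0,1]^d)$ to uniform error at most $\alpha$, then
\[
 \alpha\ge c\,\bigl(W\min\{L^2,W\}\log W\bigr)^{-k/d}.
\]
\end{corollary}

\subsection{Proof outline and main ideas}\label{sec:outline}

Truncating a Fourier series gives $f=P+g\circ\varphi$, where $P\in\calR_N$ and $g$ is small together with many of its derivatives. The outputs $F_f$ and $F_P$ need not be close, so we compare realizable families directly.

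\textbf{A margin with few witnesses.}
Realizability of $\calS$ means that a certain max--min margin is positive. If $f$ and $P$ disagree about $\calS$, then every small positive number $\eta$ is the margin of some activation on the segment between them. The margin problem has up to $2^m$ parameter vectors, but they interact only through the $md$ input coordinates. Carath\'eodory's theorem therefore reduces its first-order conditions to $md+1$ parameter vectors. The reduced conditions involve the activation only through its values and slopes at $n=T^4$ points.

\textbf{Trading the tail for leading coefficients.}
At those points, $g$ agrees to first order with a trigonometric polynomial of degree less than $2n$. Its coefficients are tiny, however closely the points cluster. Hence the vector of the first $4n-1$ random coefficients lies very near a set $\Sigma_\eta$ that is defined by piecewise rational activations alone.

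\textbf{The exceptional coefficients are rare.}
For almost every $\eta$, the set $\Sigma_\eta$ is semialgebraic and null. Its complexity is at most $N^{O(n)}$, whatever the size of the weights or of $\eta$. The probability of falling near it is at most this complexity times the size of the tail, multiplied by a factor independent of $N$. The tail decays like $\exp(-N^c)$, so a degree $N$ polynomial in $T$ suffices.

\textbf{From transfer to the VC bound.}
Sign-pattern counting bounds the capacity of networks with activation $P$. The degree enters that count only through $\log N=O(\log T)$, which gives \eqref{eq:main-bound}.

\section{Discussion and future work}\label{sec:discussion}

For almost every smooth activation of the form \eqref{eq:activation}, we have determined the order of the largest VC dimension at bounded depth and its exponent at unbounded depth. Both agree with the piecewise polynomial case. Any construction that exceeds \eqref{eq:as-bound} by a growing factor must exploit a property of the activation that is destroyed by exponentially small noise.

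The main limitation is that the theorem says nothing about a prescribed activation. The logistic function satisfies exact algebraic and differential identities, and these may make it exceptional. For that function the gap between $W^2$ and $W^4$ remains open. Our proof also produces no closed-form sigmoid satisfying Corollary~\ref{cor:sigmoid}.

A second limitation is the factor $\log W$ in Theorem~\ref{thm:optimal}(ii). It arises because each layer is charged the full degree of the truncation, although the high-order coefficients are very small. We do not know whether it can be removed.

Finally, the transfer argument uses little about feedforward networks beyond the chain rule and a bound on the number of activation evaluations. It would be natural to develop it for models with several nonlinearities, including multivariate ones such as attention and normalization layers.

\appendix

\section*{Appendices: Overview}

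Appendix~\ref{app:lemmas} states six lemmas. Appendix~\ref{app:main} deduces the theorems and corollaries from them, and Appendix~\ref{app:proofs} proves the lemmas.

\section{Lemmas}\label{app:lemmas}

\subsection{Results quoted from the literature}

We use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item Projections of semialgebraic sets are semialgebraic, and every semialgebraic set is a finite union of connected $C^1$ manifolds \citep[Chapter~2]{bochnak1998}.
\item A subset of $\R^k$ defined by any number of polynomial equations of degree at most $\Delta$ has at most $(2\Delta)^k$ connected components \citep{milnor1964}.
\item A list of $k\ge1$ real polynomials of degree at most $\Delta$ in $W\ge2$ variables has at most $(50\Delta k)^W$ sign patterns in $\{-,0,+\}^k$. This is a weak form of \citet[Theorem~6.2.1]{matousek2002}.
\item Let $h$ tend to $0$ at $-\infty$ and to $1$ at $+\infty$. Then $V_h(W,2)=\Omega(W\log W)$ \citep[see][Theorems~6.4 and~6.5]{anthony1999}. If $h$ also has a nonzero derivative at some point, then $V_h(W)=\Omega(W^2)$ \citep{koiran1997}.
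\end{enumerate}

\subsection{Approximation, interpolation, and a tube estimate}

The first lemma writes the base function as a spline plus a periodic function with rapidly decreasing Fourier coefficients.

\begin{lemma}[Spline decomposition]\label{lem:spline}
Under Assumptions~\ref{ass:base} and~\ref{ass:noise}, there is an integer $B\ge1$ such that, for every integer $r\ge2$,
\[
 \sigma=S_r+\Theta_r\circ\varphi.
\]
Here $S_r\in C^r(\R)$ is a polynomial of degree at most $2r+2$ on each piece, and $\Theta_r$ is a $2\pi$-periodic $C^r$ function. Moreover,
\[
 \max\bigl\{|\widehat\Theta_r(j)|,\ a_{|j|}\bigr\}\le r^{Br}|j|^{-r}\qquad(j\ne0).
\]
\end{lemma}

For $n\ge1$ and $c\in\R^{4n-1}$, let $H_c$ be the real trigonometric polynomial of degree less than $2n$ whose cosine and sine coefficients are the entries of $c$. For a continuous $2\pi$-periodic function $g$, put
\[
 \norm g_n=\sum_{j\in\Z}|\widehat g(j)|\,(2+2|j|)^{2n}.
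\]

\begin{lemma}[Uniform Hermite interpolation]\label{lem:interpolation}
Let $g$ be real with $\norm g_n<\infty$. For every set of at most $n$ real points, there is $c\in\R^{4n-1}$ with $\norm c_\infty\le\norm g_n$ such that $H_c=g$ and $H_c'=g'$ at those points.
\end{lemma}

The next estimate is an elementary form of Vitushkin's covering bound; see \citet{yomdin2004} for the general theory. We prove it to make the dependence on the dimension explicit.

\begin{lemma}[Gaussian measure of a tube]\label{lem:tube}
Let $\Sigma\subset\R^D$ be semialgebraic and Lebesgue null. Suppose that its intersection with every axis-parallel affine subspace, including $\R^D$, has at most $b\ge1$ connected components. Let $c$ have independent Gaussian coordinates with standard deviations at least $\tau>0$. Then, for every $\rho>0$,
\[
 \PP\{\norm{c-c'}_\infty\le\rho\text{ for some }c'\in\Sigma\}\le24^Db\,\rho/\tau.
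\]
\end{lemma}

\subsection{Margins and critical levels}\label{app:critical}

In this subsection, fix an integer $T\ge2$, an architecture with $W\le T$, an integer $m\le T$, and $R>0$. Put
\[
 n=T^4,\qquad J=md+1\le T^2,
\]
and write $x=(x_1,\ldots,x_m)\in\R^{md}$. For $h\in C^1(\R)$ and nonempty $\calS\subseteq\{-1,1\}^m$, define the \emph{margin}
\begin{equation}\label{eq:margin}
 M_R(h,\calS)=\max_{x,\,(w_s)_{s\in\calS}}\ \min_{s\in\calS}\
 \min\bigl\{R-|x|^2-|w_s|^2,\ s_1F_h(w_s,x_1),\ldots,s_mF_h(w_s,x_m)\bigr\}.
\end{equation}
The maximum exists because the objective is continuous and tends to $-\infty$ at infinity. The margin is nondecreasing in $R$, and $\calS$ is realizable if and only if $M_R(h,\calS)>0$ for some $R$.

We next define a smaller system with only $J$ parameter vectors. For $z=(x,w_1,\ldots,w_J)$ and $(k,i)\in I=\{1,\ldots,J\}\times\{0,\ldots,m\}$, let
\[
 G_{k,0}(z)=R-|x|^2-|w_k|^2,\qquad G_{k,i}(z)=F_h(w_k,x_i)\quad(i\ge1).
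\]
Call $\eta\in\R$ a \emph{critical level} of $h$ if there are $z$ and $\lambda,e\in\R^I$ such that
\begin{equation}\label{eq:critical}
\begin{gathered}
 e_a^2=1\quad\text{and}\quad\lambda_a\{e_aG_a(z)-\eta\}=0\qquad(a\in I),\\
 \sum_{a\in I}\lambda_a=1,\qquad \sum_{a\in I}\lambda_ae_a\nabla G_a(z)=0.
\end{gathered}
\end{equation}
This notion does not refer to $\calS$.

\begin{lemma}[Few witnesses]\label{lem:witness}
Let $h,h_1\in C^1(\R)$.
\begin{enumerate}[label=(\alph*)]
\item The map $u\mapsto M_R(h+uh_1,\calS)$ is continuous on $[0,1]$.
\item For every $\calS$, the number $M_R(h,\calS)$ is a critical level of $h$.
\item If $\eta$ is a critical level of $h$, there is a set $Y\subset\R$ with $|Y|\le n$ such that $\eta$ is a critical level of every $C^1$ function having the same values and derivatives as $h$ on $Y$.
\end{enumerate}
\end{lemma}

For $N\ge2n$ and $Q\in\calR_N$, define
\[
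 \Sigma_\eta(Q)=\{c\in\R^{4n-1}:\eta\text{ is a critical level of }Q+H_c\circ\varphi\}.
\]

\begin{lemma}[The exceptional set]\label{lem:exceptional}
The set $\{(Q,\eta,c):c\in\Sigma_\eta(Q)\}$ is semialgebraic. Moreover:
\begin{enumerate}[label=(\alph*)]
\item For all $Q$ and $\eta$, the intersection of $\Sigma_\eta(Q)$ with any affine subspace has at most $(9N)^{11n}$ connected components.
\item For every $Q$, the set $\Sigma_\eta(Q)$ is Lebesgue null for almost every $\eta$.
\end{enumerate}
\end{lemma}

It is essential that the bound in (a) does not involve $R$ or $\eta$.

\subsection{Piecewise rational networks}

The last lemma adapts the counting arguments of \citet{goldberg1995} and \citet{bartlett1998,bartlett2019} to activations with denominators.

\begin{lemma}[Counting labelings]\label{lem:count}
There is an absolute constant $C$ such that, if $P\in\calR_N$ and $\calS\subseteq\{-1,1\}^m$ is realizable by $(\calN,P)$, then
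\[
 \log|\calS|\le CW\min\{L^2\Lambda_0,\ U+L\Lambda_0\},\qquad\Lambda_0=\log(2mWN).
\]
\end{lemma}

\section{Proofs of the main results}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{Part (i): truncation.}
Let $\kappa\ge9$ be an integer, to be fixed in terms of $A$ and $B$. Put
\[
 n=T^4,\qquad r=T^\kappa,\qquad N=r^{2B}.
\]
Then $r\ge32n\ge512$ and $N\ge r^2\ge\max\{2r+2,e^8\}$. By Lemma~\ref{lem:spline}, $f=S_r+\Psi\circ\varphi$ with $\Psi=\Theta_r+\eps\Xi$. Let $g$ be the part of the Fourier series of $\Psi$ with frequencies $|j|>N$, and set
\[
 P=f-g\circ\varphi\in\calR_N.
\]
For $|j|>N$ we have
\[
 \E|\widehat\Psi(j)|\le2r^{Br}|j|^{-r}\le2|j|^{-r/2},
 \qquad(2+2|j|)^{2n}\le|j|^{4n}\le|j|^{r/8}.
\]
Consequently,
\[
 \E\norm g_n\le4\sum_{j>N}j^{-3r/8}\le N^{-r/4}\le e^{-2r}.
\]
By Markov's inequality, the event $\Omega_0=\{\norm g_n\le e^{-r}\}$ has probability at least $1-e^{-r}$.

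Let $c\in\R^{4n-1}$ consist of the cosine and sine coefficients of $\eps\Xi$ at frequencies below $2n$, and write
\[
 P=Q+H_c\circ\varphi.
\]
The random function $Q\in\calR_N$ is independent of $c$. The coordinates of $c$ are independent Gaussians with standard deviations at least
\[
 \tau=\exp\{-T-A(2n)^A\}.
\]

\textbf{Part (i): one level.}
Fix an architecture with $W\le T$, an integer $m\le T$, and $R>0$. Let $E(R,\eta)$ be the event that, for some nonempty $\calS\subseteq\{-1,1\}^m$, the number $\eta$ lies between $M_R(P,\calS)$ and $M_R(f,\calS)$. It is measurable, since the maximum in \eqref{eq:margin} can be replaced by a supremum over rational points.

Suppose that $E(R,\eta)\cap\Omega_0$ occurs. By Lemma~\ref{lem:witness}(a), there is $u\in[0,1]$ with $M_R(P+u\,g\circ\varphi,\calS)=\eta$. By Lemma~\ref{lem:witness}(b), $\eta$ is a critical level of $P+u\,g\circ\varphi$. Let $Y$ be the set supplied by Lemma~\ref{lem:witness}(c), and apply Lemma~\ref{lem:interpolation} to $ug$ on $\varphi(Y)$. This gives $c'$ with $\norm{c'}_\infty\le e^{-r}$ such that $H_{c'}\circ\varphi$ and $u\,g\circ\varphi$ have the same values and derivatives on $Y$. Thus $\eta$ is a critical level of $Q+H_{c+c'}\circ\varphi$. We have shown that
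\begin{equation}\label{eq:inclusion}
 E(R,\eta)\cap\Omega_0\subseteq
 \{c+c'\in\Sigma_\eta(Q)\text{ for some }\norm{c'}_\infty\le e^{-r}\}.
\end{equation}

By Lemma~\ref{lem:exceptional}(b) and Fubini's theorem, for almost every $\eta$ the set $\Sigma_\eta(Q)$ is null almost surely. For such $\eta$, condition on $Q$ and apply Lemmas~\ref{lem:tube} and~\ref{lem:exceptional}(a) to the right side of \eqref{eq:inclusion}. We obtain
\begin{equation}\label{eq:one-level}
 \PP\{E(R,\eta)\cap\Omega_0\}\le p_*:=24^{4n}(9N)^{11n}e^{-r}/\tau.
\end{equation}

\textbf{Part (i): removing the bound on the weights.}
For each integer $k\ge1$, choose a deterministic $\eta_k\in(0,1/k)$ for which \eqref{eq:one-level} holds with $R=k$. Suppose that some $\calS$ is realizable with exactly one of $f$ and $P$. One of the two margins is then nonpositive for every $R$. The other exceeds a fixed positive number for all large $R$. Hence $E(k,\eta_k)$ occurs for all large $k$. By Fatou's lemma, the probability that this happens together with $\Omega_0$ is at most $p_*$.

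An architecture with $W\le T$ has at most $T$ nodes. Ordering the nodes topologically shows that there are at most $T^22^{T^2}\le e^n$ pairs $(\calN,m)$, up to isomorphism. Since $\log N=2B\kappa\log T$, the conclusion of (i) fails with probability at most
\[
 e^{-r}+e^np_*\le\exp\{-T^\kappa+C_1\kappa T^{4A+5}\},
\]
where $C_1$ depends only on $A$ and $B$. Choose $\kappa$ so that $2^{\kappa-4A-5}\ge C_1\kappa+1$. The right side is then at most $e^{-T}$ for every $T\ge2$. This proves (i) with $K=2B\kappa$.

\textbf{Part (ii).}
Let $T_0=\lceil2+\log\{1/(\eps\delta)\}\rceil$. Since $\sum_{T\ge T_0}e^{-T}\le\delta$, with probability at least $1-\delta$ the conclusion of (i) holds for all $T\ge T_0$. Work on this event.

Fix an architecture and an integer $T\ge\max\{W,T_0\}$. If $m\le T$ and $\{-1,1\}^m$ is realizable with $f$, then it is realizable with some $P\in\calR_N$, where $N\le T^K$. Lemma~\ref{lem:count} gives
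\begin{equation}\label{eq:m-bound}
 m\le C_2W\min\{L^2\log T,\ U+L\log T\}\le3C_2W^2\log T.
\end{equation}
Take $T=C_3(W+T_0)^3$, where the integer $C_3$ is so large that the last expression is always less than $T$. Then $\{-1,1\}^T$ is not realizable. Subsets of shattered sets are shattered, so $\VC(\calN,f)<T$. We may therefore take $m=\VC(\calN,f)$ in \eqref{eq:m-bound}. Since $\log T\le C\Lambda$, this proves \eqref{eq:main-bound}.

\textbf{Part (iii).}
Almost surely, the conclusion of (ii) holds for at least one $\delta\in\{1/2,1/3,\ldots\}$. For fixed $\eps$ and $\delta$, the ratio $\Lambda/\log W$ is bounded over $W\ge2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimal}}

\begin{proof}
\textbf{Parts (i) and (ii).}
The upper bounds follow from \eqref{eq:as-bound} and $L\le U\le W$. For the lower bounds, note that $f$ is almost surely smooth and that
\[
 f(y)=\ell_\pm(y)+\eps\Xi(\pi)+o(1)\qquad\text{as }y\to\pm\infty.
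\]
If $\ell_+$ and $\ell_-$ have different slopes, put $h(y)=f(y+1)-f(y)$. Otherwise their intercepts differ, and we put $h(y)=2f(y)-f(2y)$. In both cases $h$ is smooth and has two distinct finite limits, so (F4) applies after an affine normalization. Each hidden unit with activation $h$ can be replaced by two units with activation $f$. This preserves the depth and multiplies the number of parameters by at most four. Hence $V_f(4W,L)\ge V_h(W,L)$, which gives both lower bounds.

\textbf{Part (iii).}
Let $O_k$ be the set of $g\in X$ such that $V_{\sigma+g\circ\varphi}(W)\ge\omega(W)$ for some $W\ge k$. It is open, because a realization consists of finitely many strict inequalities that depend continuously on $g$. By Baire's theorem, it suffices to show that every trigonometric polynomial $g_0$ lies in the closure of $O_k$.

Put $g_j(t)=g_0(t)+4^{-j}\cos jt$ and $h_j=\sigma+g_j\circ\varphi$, so that $g_j\to g_0$ in $X$. Write
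\[
 g_0(\varphi(y))+g_0(\varphi(-y))=p(y)/(1+y^2)^N
\]
with a polynomial $p$. Since $\sigma(y)+\sigma(-y)=1$,
\begin{equation}\label{eq:extract}
 (1+y^2)^N\{h_j(y)+h_j(-y)-1\}-p(y)=2\cdot4^{-j}(1+y^2)^N\cos\{j\varphi(y)\}.
\end{equation}
The function $h_j$ is bounded and nonconstant, so $h_j''(y_0)\ne0$ at some point $y_0$. As $u\to0$,
\[
 \frac{h_j(y_0+uy)-2h_j(y_0)+h_j(y_0-uy)}{u^2h_j''(y_0)}\longrightarrow y^2
\]
locally uniformly. Products are linear combinations of squares. Hence one architecture with activation $h_j$ approximates the left side of \eqref{eq:extract} arbitrarily well on compact sets, and its number of parameters $W_0$ does not depend on $j$.

Put $W=\max\{k,W_0\}$, and choose $\omega(W)$ rationally independent real numbers. By Kronecker's theorem, finitely many functions $x\mapsto\cos(vx)$ realize all strict sign patterns on these points. Substitute $y=vx/(2j)$ in \eqref{eq:extract}, which only rescales the weights leaving the input. Since $j\varphi(vx/(2j))\to vx$, the network shatters the points for all large $j$. Thus $g_j\in O_k$ for all large $j$.
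\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:sigmoid}]
Take $\sigma$ as in \eqref{eq:logistic} and $a_j=3^{-j}$. The variable $\Xi'(\pi)$ is a nondegenerate centered Gaussian. We may therefore fix an analytic sample path with $\Xi'(\pi)>0$ for which Theorem~\ref{thm:main}(iii) holds for all $\eps=1/k$, $k\ge1$. Put
\[
 f=\sigma+\eps\{\Xi\circ\varphi-\Xi(\pi)\}.
\]
Subtracting the constant does not affect the VC dimension. The function $f$ is analytic, has limits $0$ and $1$, and tends uniformly to $\sigma$ as $\eps\to0$. Outside a compact interval that does not depend on $\eps$, both $\sigma'$ and $(\Xi\circ\varphi)'$ are positive. On that interval $\sigma'$ has a positive minimum. Hence $f'>0$ on $\R$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pdim}]
Add one input, joined directly to the output unit. The new architecture has $W+1$ parameters and the same $U$ and $L$, and it computes every function $(x,t)\mapsto F_f(w,x)-t$. Apply Theorem~\ref{thm:main} to it.
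\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
We follow the argument of \citet{yarotsky2017}. Divide $[0,1]^d$ into $q^d$ equal cubes, and place a rescaled smooth bump in each. There is $c_0=c_0(d,k)>0$ such that every choice of values $\pm c_0q^{-k}$ at the centers is attained by a function in the unit ball of $C^k$. If $\alpha<c_0q^{-k}$, the network therefore shatters the centers. This is impossible for $q=\lfloor\VC(\calN,f)^{1/d}\rfloor+1$. Hence $\alpha\ge c_0q^{-k}$ for that $q$, and \eqref{eq:as-bound} gives the claim.
\end{proof}

\section{Proofs of the lemmas in Appendix~\ref{app:lemmas}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:spline}}

\begin{proof}
Let $\chi=0$ on $(-\infty,-1]$, let $\chi=1$ on $[1,\infty)$, and put
\[
 \chi(y)=\int_{-1}^y(1-u^2)^r\,du\Big/\int_{-1}^1(1-u^2)^r\,du\qquad(|y|\le1).
\]
Then $\chi\in C^r(\R)$ and $0\le\chi\le1$. Markov's inequality for polynomials gives $|\chi^{(i)}|\le(2r+1)^{2i}$ for $i\le r$. Set $S_r=\ell_-+(\ell_+-\ell_-)\chi$ and $q=\sigma-S_r$. By Assumption~\ref{ass:base},
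\begin{equation}\label{eq:q-bound}
 |q^{(i)}(y)|\le r^{Cr}e^{-|y|/A}\qquad(y\in\R,\ 0\le i\le r).
\end{equation}

Define $\Theta_r(t)=q(\tan(t/2))$ for $|t|<\pi$. In the variable $y=\tan(t/2)$, differentiation in $t$ is the operator $\frac12(1+y^2)\frac d{dy}$. It sends $y^aq^{(l)}$ to a linear combination of terms $y^{a'}q^{(l')}$ with $a'\le a+2$ and $l'\le l+1$, whose coefficients have absolute sum $a+1$. Thus, for $i\le r$, the derivative $\Theta_r^{(i)}$ is a combination of terms $y^aq^{(l)}$ with $a\le2r$ and $l\le r$, whose coefficients have absolute sum at most $(2r)^r$.

By \eqref{eq:q-bound}, all these derivatives tend to zero as $t\to\pm\pi$. Hence $\Theta_r$ extends to a $2\pi$-periodic $C^r$ function. Since $|y|^ae^{-|y|/A}\le(2Ar)^{2r}$ for $a\le2r$, we also have $|\Theta_r^{(r)}|\le r^{Cr}$. Integrating by parts $r$ times gives the bound on $\widehat\Theta_r(j)$. The bound on $a_j$ follows from $j^re^{-j^{1/A}}\le(Ar)^{Ar}$.
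\end{proof}

\subsection{Proof of Lemma~\ref{lem:interpolation}}

\begin{proof}
After removing repetitions and adding points, we may assume that the points $t_1,\ldots,t_n$ are distinct modulo $2\pi$. Let $\zeta_0,\ldots,\zeta_{2n-1}$ list each $e^{\mathrm it_k}$ twice. For $j\in\Z$, the Hermite interpolant of $\zeta^j$ at these nodes has the Newton form
\[
 q_j(\zeta)=\sum_{l=0}^{2n-1}\gamma_{j,l}\prod_{k<l}(\zeta-\zeta_k),
\]
where $\gamma_{j,l}$ is the divided difference of $\zeta^j$ at $\zeta_0,\ldots,\zeta_l$. Let $\mathsf h_a$ denote the complete homogeneous symmetric polynomial of degree $a$, with $\mathsf h_a=0$ for $a<0$. Then
\[
 \gamma_{j,l}=
 \begin{cases}
 \mathsf h_{j-l}(\zeta_0,\ldots,\zeta_l),&j\ge0,\\
 (-1)^l(\zeta_0\cdots\zeta_l)^{-1}\,\mathsf h_{|j|-1}(\zeta_0^{-1},\ldots,\zeta_l^{-1}),&j<0.
 \end{cases}
\]
Indeed, the divided difference of $\zeta\mapsto(v-\zeta)^{-1}$ is $\prod_{k\le l}(v-\zeta_k)^{-1}$, and the two formulas follow by expanding at $v=\infty$ and at $v=0$.

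The two expressions are sums of $\binom jl$ and $\binom{|j|+l-1}l$ numbers of modulus one, respectively. Hence $|\gamma_{j,l}|\le(1+|j|)^l$. The coefficients of $\prod_{k<l}(\zeta-\zeta_k)$ have absolute sum at most $2^l$, so those of $q_j$ have absolute sum at most
\[
 \sum_{l<2n}(2+2|j|)^l\le(2+2|j|)^{2n}.
\]
The polynomial $q=\sum_j\widehat g(j)q_j$ therefore has degree less than $2n$ and coefficients bounded by $\norm g_n$. The Fourier series of $g$ may be differentiated termwise, so $q(e^{\mathrm it})$ and $g(t)$ agree to first order at each $t_k$. Since $g$ is real, $H_c(t)=\operatorname{Re}q(e^{\mathrm it})$ has the required properties.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tube}}

\begin{proof}
We may assume that $u=\rho/\tau<1$. Apply to each coordinate its distribution function. This defines a diffeomorphism $\R^D\to(0,1)^D$ that is $\tau^{-1}$-Lipschitz in the maximum norm and sends the law of $c$ to Lebesgue measure. The image $\Sigma'$ of $\Sigma$ is null, and its axis-parallel sections have at most $b$ components. It suffices to bound the volume of the $u$-neighborhood of $\Sigma'$.

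Take a cubical grid of mesh $u$, translated so that no vertex lies in $\Sigma'$. This is possible because $\Sigma'$ is null. For each closed cube meeting $\Sigma'$, choose a face of least dimension that meets $\Sigma'$, allowing the cube itself. This face has positive dimension, and its relative boundary avoids $\Sigma'$. Its relative interior therefore contains an entire component of the section of $\Sigma'$ by its affine hull. Distinct faces with the same hull have disjoint relative interiors, so each hull accounts for at most $b$ chosen faces.

Fix a set of $j\le D-1$ coordinates. At most $(2/u)^j$ grid subspaces obtained by freezing these coordinates meet $(0,1)^D$. A face of codimension $j$ belongs to $2^j$ cubes. Hence the number of cubes meeting $\Sigma'$ is at most
\[
 \sum_{j=0}^{D-1}\binom Dj\,b\,(4/u)^j\le2^Db\,(4/u)^{D-1}.
\]
The concentric cubes of side $3u$ cover the neighborhood, and their total volume is at most $24^Dbu$.
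\end{proof}

\subsection{Proof of Lemma~\ref{lem:witness}}

\begin{proof}
\textbf{Part (a).}
For the activation $h+uh_1$, the objective in \eqref{eq:margin} is jointly continuous in $u$ and the optimization variables. Its value at the origin is bounded below for $u\in[0,1]$, and it is at most $R-|x|^2-|w_s|^2$ for every $s$. All maximizers thus lie in one compact set, and continuity follows.

\textbf{Part (b).}
Let $\eta=M_R(h,\calS)$, and fix a maximizer $(x,(w_s)_s)$. Denote the functions inside the minimum in \eqref{eq:margin} by $\psi_{s,i}(x,w_s)$, for $0\le i\le m$. Call $(s,i)$ \emph{active} if $\psi_{s,i}=\eta$ at the maximizer.

The origin lies in the convex hull of the active gradients. Otherwise a separating direction would increase all active functions, and a short step in that direction would increase the minimum. Hence there are $\nu_{s,i}\ge0$, supported on active pairs and summing to one, such that
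\begin{equation}\label{eq:stationary}
 \sum_{s,i}\nu_{s,i}\nabla_x\psi_{s,i}=0,\qquad
 \sum_i\nu_{s,i}\nabla_{w_s}\psi_{s,i}=0\quad\text{for each }s.
\end{equation}
The second relation holds separately for each $s$ because $w_s$ occurs only in the functions $\psi_{s,i}$.

Put $\mu_s=\sum_i\nu_{s,i}$. For $\mu_s>0$, let
\[
 v_s=\mu_s^{-1}\sum_i\nu_{s,i}\nabla_x\psi_{s,i}\in\R^{md}.
\]
By \eqref{eq:stationary}, the origin is a convex combination of these vectors. Carath\'eodory's theorem gives labelings $s^1,\ldots,s^J$ with $\mu_{s^k}>0$, possibly repeated, and convex weights $\mu_1',\ldots,\mu_J'$ such that $\sum_k\mu_k'v_{s^k}=0$. Now take
\[
 z=(x,w_{s^1},\ldots,w_{s^J}),\qquad
 \lambda_{k,i}=\mu_k'\nu_{s^k,i}/\mu_{s^k},\qquad
 e_{k,0}=1,\qquad e_{k,i}=s^k_i\quad(i\ge1).
\]
The multipliers sum to one and vanish off the active pairs. The $x$-component of the gradient equation in \eqref{eq:critical} is $\sum_k\mu_k'v_{s^k}=0$. Its $w_k$-component is a multiple of the second relation in \eqref{eq:stationary}. Thus \eqref{eq:critical} holds.

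\textbf{Part (c).}
Take a solution $(z,\lambda,e)$ of \eqref{eq:critical}. Let $Y$ be the set of preactivations of hidden units in the $Jm$ evaluations $F_h(w_k,x_i)$. Then $|Y|\le JmU\le T^4$. Suppose that $\widetilde h$ has the same values and derivatives as $h$ on $Y$. By induction along the graph, each of these evaluations has the same preactivations under $\widetilde h$ as under $h$. By the chain rule, the gradients also agree. Hence the same $(z,\lambda,e)$ solves \eqref{eq:critical} for $\widetilde h$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exceptional}}

\begin{proof}
\textbf{A polynomial system.}
Let $h=Q+H_c\circ\varphi$. On each piece, $h(y)=p(y,c)/(1+y^2)^N$, where $p$ has degree at most $3N$ in $y$ and is affine in $c$. The evaluations $F_h(w_k,x_i)$ contain at most $n$ occurrences of hidden units. Assign a piece to each occurrence, which can be done in at most $3^n$ ways.

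For each occurrence introduce four variables $y,v,v',u$. Require $y$ to be the bias plus the weighted sum of the relevant input coordinates and earlier variables $v$. According to the assigned piece, impose one of
\[
 y=-1-u^2,\qquad y^2+u^2=1,\qquad y=1+u^2.
\]
With $p$ the numerator on that piece, impose also
\[
 (1+y^2)^Nv=p,\qquad(1+y^2)^{N+1}v'=(1+y^2)\partial_yp-2Nyp.
\]
These equations say that $y$ lies in the piece, that $v=h(y)$, and that $v'=h'(y)$. This remains true at $y=\pm1$ because $h$ is $C^1$.

Each $G_a$ is a polynomial of degree at most two in the variables now available. By the chain rule, each partial derivative of $F_h(w_k,x_i)$ is a sum over paths. Each summand is a product of at most $U$ weights, at most $U-1$ variables $v'$, and at most one variable $v$ or input coordinate. Thus \eqref{eq:critical} becomes a polynomial system of degree at most $2T+2$. For fixed $Q$ and $\eta$, all our equations have degree at most $4N$.

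The number of variables, including $c$, is at most
\[
 \underbrace{4n}_{c}+\underbrace{md+JW}_{z}+\underbrace{2J(m+1)}_{\lambda,\,e}
 +\underbrace{4n}_{y,\,v,\,v',\,u}\le4n+n+2n+4n=11n.
\]
The set $\Sigma_\eta(Q)$ is the union, over the assignments, of the projections of these algebraic sets to $c$. The equations are also polynomial in $\eta$ and in the coefficients of $Q$. Joint semialgebraicity follows from (F1).

\textbf{Part (a).}
Restricting $c$ to an affine subspace adds linear equations. Projection does not increase the number of connected components. By (F2), the section has at most $3^n(8N)^{11n}\le(9N)^{11n}$ components.

\textbf{Part (b).}
Fix $Q$ and $c$. The set of solutions $(z,\lambda,e,\eta)$ of \eqref{eq:critical} is semialgebraic, so by (F1) it is a finite union of connected $C^1$ manifolds. Consider a $C^1$ curve in this set, along which $e$ is necessarily constant. If $\lambda_a\ne0$ at some time, then $e_aG_a(z)=\eta$ at all nearby times, and so $e_a\nabla G_a\cdot\dot z=\dot\eta$. Therefore
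\[
 \dot\eta=\sum_a\lambda_a\dot\eta=\sum_a\lambda_ae_a\nabla G_a\cdot\dot z=0.
\]
Hence $\eta$ is constant on each of the manifolds, and $h$ has finitely many critical levels. For fixed $Q$, the set $\{(c,\eta):c\in\Sigma_\eta(Q)\}$ thus has a finite fiber over every $c$. Fubini's theorem gives the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}

\begin{proof}
\textbf{Degrees.}
Fix the points $x_1,\ldots,x_m$. For one point, assign a piece to every hidden unit, and let that unit use the corresponding rational formula on all of $\R$. We claim that each preactivation is then a quotient $\alpha/\beta$ of polynomials in $w$, with $\beta>0$ on $\R^W$ and with degrees at most
\[
 \Delta=(3NW)^L.
\]
The depth of a unit is the length of the longest path ending there. At depth one, the preactivation is linear in $w$. If $y=\alpha/\beta$ has degrees at most $\Delta_l$, then
\[
 \frac{p(y)}{(1+y^2)^N}=\frac{\beta^{3N}p(\alpha/\beta)}{\beta^N(\alpha^2+\beta^2)^N}
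\]
has a positive denominator and degrees at most $3N\Delta_l$. A preactivation at the next depth combines fewer than $U$ such quotients. Over a common denominator, its degrees are at most $3N(U-1)\Delta_l+1\le3NW\Delta_l$. This proves the claim.

Suppose that the ancestors of a unit have been assigned their correct pieces. If the unit is hidden, the signs of $\alpha\pm\beta$ determine a correct piece for it. If it is the output unit, the sign of $\alpha$ determines the label.

\textbf{Counting all assignments at once.}
List these polynomials for every point, every unit, and each of the at most $3^U$ assignments. The list has at most $2mU3^U$ entries. By induction on depth, their signs determine correct assignments and hence all $m$ labels. By (F3),
\[
 |\calS|\le(100\,mU3^U\Delta)^W.
\]

\textbf{Counting layer by layer.}
Suppose that $\R^W$ has been partitioned so that, on each part, a correct piece is fixed for every point and every hidden unit of depth less than $l$. On each part, the behavior of the units of depth $l$ is determined by the signs of at most $2mU$ fixed polynomials. By (F3), refining according to these signs splits each part into at most $(100\,mU\Delta)^W$ parts. After $L$ steps the labels are constant on every part, so
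\[
 |\calS|\le(100\,mU\Delta)^{WL}.
\]
Since $\log(100\,mU\Delta)\le CL\Lambda_0$, the two counts give the lemma.
\end{proof}

\end{document}
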